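\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pe}{P_{\mathrm{e}}}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Exact Thresholds for\\ Noisy Non-Adaptive Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Scarlett determined how many tests are needed for exact recovery in non-adaptive group testing with symmetric noise, under both the Bernoulli design and the near-constant weight design. We give a short, self-contained proof of their achievability and converse theorems, for all values of the parameters and for the two designs at once. The upper bounds follow from Gallager's random coding argument and a count of Hamming balls. The lower bounds follow from exponential tilting and a count of outcome vectors. The proof also replaces the nested three-variable optimization in the thresholds by a maximum over one variable.
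\end{abstract}

\section{Introduction}

In group testing, $k$ out of $p$ items are defective, and we try to find them by testing pools of items. An ideal test reports whether its pool contains a defective. The problem arose in medical screening, and has since become a standard model of sparse inference \cite{AJS19}.

When the pools are fixed in advance and each outcome is flipped with constant probability, Chen and Scarlett \cite{CS24} found the exact asymptotic number of tests required by the two most common random designs. Their proof is long. It splits into eight parts (two designs, two directions, and two kinds of error), and it tracks the joint large deviations of several test counts.

In this paper, we prove the same results by a much shorter route. The likelihood depends on those counts only through a signed sum, whose moment generating function is easy to estimate under either design. One estimate then gives both the upper and the lower bound. Apart from the bounded differences inequality, only elementary facts are used.

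\subsection{Problem Setup}

The defective set $S$ is a uniformly random $k$-subset of $[p]=\{1,\dots,p\}$, where $k=\Theta(p^\theta)$ and $\theta\in(0,1)$. There are $n$ tests. The \emph{column} $X_j\subseteq[n]$ is the set of tests containing item $j$, and we write $X_J=\bigcup_{j\in J}X_j$. The outcomes are
\begin{equation}
Y_i=\one\{i\in X_S\}\oplus Z_i,\qquad i\in[n],
\end{equation}
where the $Z_i$ are i.i.d.\ Bernoulli$(\rho)$ with $\rho\in(0,\frac12)$. The set $S$, the columns, and the noise are independent. A decoder sees the columns and the outcomes and returns a set $\Shat$. Its error probability is $\pe=\PP(\Shat\ne S)$.

Both designs have i.i.d.\ columns and a parameter $\nu>0$. Let $\Delta=\nu n/k$.
\begin{itemize}
\item In the \emph{Bernoulli design}, $X_j$ contains each test independently with probability $\Delta/n=\nu/k$.
\item In the \emph{near-constant weight design}, $X_j$ is the set of tests hit by $\Delta$ independent uniform \emph{placements}, with $\Delta$ rounded to an integer.
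\end{itemize}

{\bf Note on notation.} Logarithms are natural, $H_2$ is the binary entropy, $D(\cdot\|\cdot)$ is the binary relative entropy, and $x\star y=xy+(1-x)(1-y)$. We put $q=e^{-\nu}$ and $\lambda=\log\frac{1-\rho}{\rho}$. Limits are taken as $p\to\infty$, and ``w.h.p.'' means with probability $1-o(1)$.

\subsection{Related Work}

{\bf Noiseless group testing.} The exact threshold was found in \cite{SC16,Ald17} for the Bernoulli design and in \cite{CGHL20} for the near-constant weight design, following its algorithmic study in \cite{JAS19}.

{\bf Noisy group testing.} The thresholds proved here are those of \cite{CS24}. Independently, Coja-Oghlan \emph{et al.}\ \cite{Coj24} proved the converse for constant weight designs under general binary noise, and attained it efficiently with a different, spatially coupled design. We know of no other proofs. Both papers track how many informative tests an item has, and what fraction of these are positive. Earlier, Atia and Saligrama \cite{AS12} brought Gallager's method \cite{Gal65} to group testing with i.i.d.\ designs and obtained order-wise bounds. We show that this method gives the sharp constant, and that it does not need independent tests.

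{\bf Other settings.} Hajek, Wu, and Xu \cite{HWX17} showed that exact recovery of a hidden community is governed by a weak recovery condition together with a one-dimensional large deviations condition. Our form of the threshold has the same structure. Exact thresholds for noisy group testing with $k=\Theta(p)$ are given in \cite{HKSZ25}.

\subsection{Overview of Our Results}

Let $F(x)=x$ for the Bernoulli design, and $F(x)=\log(1+x)$ for the near-constant weight design. Define
\begin{gather}
\psi(s)=F\Big(q\big[\rho^{1-s}(1-\rho)^s+\rho^s(1-\rho)^{1-s}-1\big]\Big),\qquad s\in\mathbb{R},\\
I=H_2(q\star\rho)-H_2(\rho),\qquad\quad \Gamma=\max_{s\in[0,1]}\frac{-\psi(s)}{1-s+\theta s},\label{eq:Gamma}\\
n^*=\max\bigg\{\frac{k\log\frac pk}{I},\ \frac{k\log p}{\nu\Gamma}\bigg\}.\label{eq:nstar}
\end{gather}

\begin{thm}[Achievability for Both Designs]\label{thm:ach}
Fix $\eta>0$. If $n\ge(1+\eta)n^*$, then maximum-likelihood decoding has $\pe\to0$.
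\end{thm}

\begin{thm}[Converse for Both Designs]\label{thm:conv}
Fix $\eta\in(0,1)$. If $n\le(1-\eta)n^*$, then every decoder has $\pe\to1$.
\end{thm}

In \cite{CS24}, the first term of the threshold is the same as in \eqref{eq:nstar}, and the second is written as
\begin{equation}\label{eq:CS}
\frac{k\log\frac pk}{(1-\theta)\nu e^{-\nu}M},\qquad M=\min_{C,\zeta}\max\Big\{\frac{f_1}{\theta},\,f_2\Big\}.
\end{equation}
Here $\zeta\in(0,1)$, and we abbreviate $A=C(1-2\zeta)$. For the Bernoulli design, $C>0$ and
\begin{align*}
f_1&=C\log C-C+C\,D(\zeta\|\rho)+1,\\
f_2&=\min_{d\ge\max\{0,A/\rho\}}\Big\{\rho d\log d+(\rho d-A)\log\frac{\rho d-A}{1-\rho}+1-2\rho d+A\Big\}.
\end{align*}
For the near-constant weight design, $C\in(0,e^\nu)$ and
\begin{align*}
f_1&=e^\nu D(Cq\|q)+C\,D(\zeta\|\rho),\\
f_2&=\min_{|A|\le d\le e^\nu}\Big\{e^\nu D(dq\|q)+d\,D\Big(\frac12+\frac{A}{2d}\Big\|\rho\Big)\Big\}.
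\end{align*}

\begin{prop}[Equivalence of the Thresholds]\label{prop:equiv}
For both designs, $e^{-\nu}M=\Gamma$.
\end{prop}

Since $\log\frac pk\sim(1-\theta)\log p$, these three statements imply all four main theorems of \cite{CS24}.

{\bf Discussion.} We work directly with the maximum-likelihood (ML) decoder. The hybrid decoder of \cite{CS24} is not needed, and neither are its information density and mutual information estimates, its Poisson, hypergeometric and Stirling number approximations, or its case analysis over $(C,\zeta,d)$. Sections \ref{sec:conv} and \ref{sec:ach} describe the ideas and their origins. The appendices contain the complete proofs.

\section{Outline of Converse Proofs}\label{sec:conv}

{\bf The first term.} There are about $e^{nH_2(q\star\rho)}$ typical outcome vectors, and each defective set spreads its probability over about $e^{nH_2(\rho)}$ of them. A decoder can therefore serve only about $e^{nI}$ sets. This is the classical strong converse argument; see \cite{SC16,Joh17} for versions in group testing.

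{\bf The second term.} As in \cite{CS24,Coj24}, we show that exchanging one defective with one non-defective increases the likelihood. The change in log-likelihood is a removal gain plus an insertion gain, and each gain has log moment generating function close to $\Delta\psi$. Put $\tau=(1-\theta)\Gamma$. Exponential tilting shows that a gain is at least about $-\tau\Delta$ with probability roughly $e^{-\theta\Gamma\Delta}$, and at least about $\tau\Delta$ with probability roughly $e^{-\Gamma\Delta}$. There are $p^\theta$ candidates for removal and $p$ for insertion, so both events occur once $\Gamma\Delta$ falls below $\log p$. To gain independence we search only a vanishing fraction of the defectives, a device also used in \cite{CS24,HWX17}.

\section{Outline of Achievability Proofs}\label{sec:ach}

Following \cite{AS12,SC16,CS24}, we classify the competitors of $S$ by the number $\ell$ of defectives that they miss. We split at $\ell=\eps k$ for a small constant $\eps$.

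\subsection{The Low Overlap (High $\ell$) Regime}

Since $2^k=e^{o(n)}$, we may fix the defectives that a competitor keeps. The columns that it adds are invariant under permutations of the remaining tests, so the chance that they fit the outcomes is at most the size of a Hamming ball divided by a binomial coefficient. The same symmetry is used in \cite{CS24} to bound an information density. A concavity argument then shows that $\ell=k$ is the worst case.

\subsection{The High Overlap (Low $\ell$) Regime}

We fix the removed items, take a union bound over the inserted items, and raise this bound to a power $r\in(0,1]$ before averaging. This is Gallager's device \cite{Gal65}. The union over the removed items stays outside the power. With $r=(1-s)/s$, the result is a geometric series in $\ell$ with ratio about $p^{\theta+r}e^{\Delta\psi(s)/s}$. The condition that this ratio vanishes for some $s$ gives exactly \eqref{eq:Gamma}.

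\section{Conclusion}

The thresholds of \cite{CS24} follow, for both designs, from a concentration bound and a moment generating function estimate. Like \cite{CS24}, we treat only symmetric noise, we do not prove a converse for arbitrary designs, and we make no claim of computational efficiency.

\appendix
\bigskip
\begin{center}{\Large\bf Appendix}\end{center}

\section{Roadmap of the Proofs}

This appendix and Appendix \ref{app:ml} contain the shared tools. Theorem \ref{thm:conv} is proved in Appendices \ref{app:lowconv} and \ref{app:highconv}, one for each term of $n^*$; by passing to subsequences, we may assume that the same term is the larger for all $p$. Theorem \ref{thm:ach} is proved in Appendices \ref{app:lowach} and \ref{app:highach}, and Proposition \ref{prop:equiv} in Appendix \ref{app:equiv}.

The designs are symmetric in the items, so we condition on $S=[k]$ except where the success probability of a general decoder is being bounded. For $K\subseteq S$, let $U_K=[n]\setminus X_K$ be the set of tests that $K$ misses.

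\subsection{Note on the Scaling of $n$}

ML decoding is optimal under the uniform prior, so it suffices to consider deterministic decoders. For fixed columns, such a decoder has at most $2^n$ outputs, so it succeeds with probability at most $2^n/\binom pk\le 2^n(k/p)^k$. This proves the converse when $n\le k\log\frac pk$. In Theorem \ref{thm:ach} we have $n>k\log\frac pk$, because $I<1$. We may thus assume throughout that
\begin{equation}
k=o(n),\qquad \Delta=\Omega(\log p),\qquad k\Delta/n\to\nu.
\end{equation}
The proofs relate $\Delta$ to $\nu$ only through the last limit, so rounding is harmless. They also allow $\nu$ to vary with $p$ in a compact subset of $(0,\infty)$, as in the condition $\nu=\Theta(1)$ of \cite{CS24}: pass to subsequences on which $\nu$ converges, and note that $I$ and $\Gamma$ are positive and continuous in $\nu$.

\subsection{Properties of $\psi$}

We can write
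\[
\psi(s)=F\big(q\rho(e^{\lambda s}-1)+q(1-\rho)(e^{-\lambda s}-1)\big).
\]
This function is smooth and strictly convex. (When $F(x)=\log(1+x)$, it is the log moment generating function of a non-constant random variable.) It satisfies $\psi(s)=\psi(1-s)$ and $\psi(0)=0$. Hence $\Gamma>0$, and since the denominator in \eqref{eq:Gamma} is decreasing, the maximum is attained at some $s_*\in[\frac12,1)$.

Let $\kappa(s)=s\psi'(s)-\psi(s)$ and $\tau=(1-\theta)\Gamma$. The function $\psi(s)+\Gamma(1-s+\theta s)$ is non-negative on $[0,1]$ and vanishes at the interior point $s_*$, so its derivative vanishes there too. With the symmetry of $\psi$, this gives
\begin{equation}\label{eq:tangent}
\psi'(s_*)=\tau,\qquad \kappa(s_*)=\Gamma,\qquad \psi'(1-s_*)=-\tau,\qquad \kappa(1-s_*)=\theta\Gamma.
\end{equation}

\subsection{Useful Technical Lemmas}

We use the standard bounds
\begin{equation}\label{eq:binom}
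\frac{e^{NH_2(V/N)}}{N+1}\le\binom NV\le e^{NH_2(V/N)},\qquad \sum_{b\le B}\binom Nb\le e^{NH_2(B/N)}\quad(B\le N/2).
\end{equation}
We also use the bounded differences inequality \cite{McD89}: if a function $f$ of $N$ independent variables changes by at most $1$ when one variable is changed, then $\PP(|f-\EE f|\ge t)\le2e^{-2t^2/N}$. It was applied to near-constant weight designs in \cite{JAS19}.

Given $\delta>0$, call $K\subseteq S$ \emph{typical} if, for both $z=0$ and $z=1$,
\begin{equation}\label{eq:typ}
\Big|\,\#\{i\in U_K:Z_i=z\}-ne^{-\nu|K|/k}\,\PP(Z_1=z)\Big|\le\delta n.
\end{equation}
Let $\Tc$ be the event that all subsets of $S$ are typical.

\begin{lem}[Concentration]\label{lem:typ}
There is a sequence $\delta\to0$, fixed from now on, for which $\PP(\Tc)\to1$.
\end{lem}
\begin{proof}
A test lies in $U_K$ with probability $(1-\Delta/n)^{|K|}$ or $(1-1/n)^{|K|\Delta}$, depending on the design. Both equal $e^{-\nu|K|/k}+o(1)$, uniformly in $K$. The count in \eqref{eq:typ} is a function of $O(n)$ independent variables: the noise bits, together with either the $n$ pools (Bernoulli) or the $k\Delta$ defective placements (near-constant weight). Each variable affects the count by at most $1$. A deviation of $n(k/n)^{1/3}$ from the mean therefore has probability at most $2\exp(-\Omega(k(n/k)^{1/3}))=o(2^{-k})$. Now take a union bound over $K$ and $z$.
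\end{proof}

For $w:[n]\to\{-1,0,1\}$ and $T\subseteq[n]$, write $w(T)=\sum_{i\in T}w(i)$. Call $w$ \emph{$\eps$-regular} if the proportions of its values equal to $1$ and $-1$ are within $\eps$ of $q\rho$ and $q(1-\rho)$, respectively.

\begin{lem}[Moment Generating Function]\label{lem:mgf}
Fix $t\in\mathbb{R}$. Uniformly over deterministic $w:[n]\to\{-1,0,1\}$ and sets $J$ of $\ell\le k$ items,
\begin{equation}\label{eq:mgf}
\log\EE e^{tw(X_J)}=\ell\Delta\big[F(m)+O(\ell/k)\big],\qquad\text{where } m=\frac1n\sum_{i=1}^n\big(e^{tw(i)}-1\big).
\end{equation}
In particular, for fixed $s$, if $w$ is $O(\eps)$-regular and $\ell\le\eps k$, then
\begin{equation}\label{eq:mgfreg}
\log\EE e^{s\lambda w(X_J)}=\ell\Delta\big[\psi(s)+O(\eps)\big].
\end{equation}
\end{lem}
\begin{proof}
In the Bernoulli design, the tests lie in $X_J$ independently, each with probability $\pi=1-(1-\Delta/n)^\ell=\frac{\ell\Delta}{n}(1+O(\ell/k))$. So the left side of \eqref{eq:mgf} is
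\[
\sum_{i=1}^n\log\big(1+\pi(e^{tw(i)}-1)\big)=n\pi\big(m+O(\pi)\big).
\]
In the near-constant weight design, reveal the $\ell\Delta$ placements one at a time. A placement in test $i$ multiplies $e^{tw(X_J)}$ by $e^{tw(i)}$ if $i$ is new, and by $1$ otherwise. At most $\ell\Delta=O(n\ell/k)$ tests are not new. So, whatever the past, this factor has conditional mean $1+m+O(\ell/k)$. Multiply these estimates and take logarithms.

In both cases every argument of a logarithm is at least $e^{-|t|}$, so the error terms are uniform. For \eqref{eq:mgfreg}, take $t=s\lambda$ and note that $F$ is Lipschitz on $[e^{-|t|}-1,\infty)$.
\end{proof}

From here on, the two designs are treated identically. The next lemma is the usual change of measure behind the Cram\'er and G\"artner--Ellis lower bounds \cite{DZ98}.

\begin{lem}[Anti-Concentration]\label{lem:tilt}
Fix $s\ge0$ and $\eps>0$. Uniformly over $o(1)$-regular $w$,
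\[
\PP\big(\lambda w(X_j)\ge(\psi'(s)-\eps)\Delta\big)\ge\exp\big(-\Delta[\kappa(s)+s\eps+o(1)]\big).
\]
\end{lem}
\begin{proof}
Let $\sigma=\lambda w(X_j)$, and let $\widetilde\PP$ have density $e^{s\sigma}/\EE e^{s\sigma}$ with respect to $\PP$. By \eqref{eq:mgfreg}, $\widetilde\EE e^{\gamma\sigma}=e^{\Delta[\psi(s+\gamma)-\psi(s)+o(1)]}$ for each fixed $\gamma$. Markov's inequality, with small $\gamma$ of either sign, gives $\widetilde\PP(|\sigma-\psi'(s)\Delta|\le\eps\Delta)\to1$. On this event, $d\PP/d\widetilde\PP=e^{-s\sigma}\EE e^{s\sigma}\ge e^{-\Delta[\kappa(s)+s\eps+o(1)]}$.
\end{proof}

\section{Conditions for Maximum-Likelihood Decoding}\label{app:ml}

Up to an additive term that is the same for all sets, the log-likelihood of a set $S'$ is
\[
L(S')=\lambda\sum_{i\in X_{S'}}(2Y_i-1).
\]
ML decoding succeeds if $L(S')<L(S)$ for all other $k$-sets $S'$, and fails if $L(S')>L(S)$ for one of them.

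Write a competitor as $K\cup J'$, where $K=S\setminus J$, $J\subseteq S$, $J'\subseteq[p]\setminus S$, and $|J|=|J'|=\ell$. Define
\[
a_K(i)=\one\{i\in U_K\}(2Z_i-1),\qquad b_K(i)=\one\{i\in U_K\}(2Y_i-1).
\]
Remove $J$ and then insert $J'$. Since $Y_i=1-Z_i$ on $X_J$, we obtain
\begin{equation}\label{eq:swap}
L(K\cup J')-L(S)=\lambda a_K(X_J)+\lambda b_K(X_{J'}).
\end{equation}
Two observations let us apply the preceding lemmas to these terms.
\begin{itemize}
\item \emph{Independence.} The function $a_K$, and whether $K$ is typical, depend only on the noise and the columns of $K$. The function $b_K$ and the event $\Tc$ depend only on the noise and the defective columns.
\item \emph{Regularity.} Let $\ell\le\eps k$. If $K$ is typical, then $a_K$ is $O(\eps+\delta)$-regular by \eqref{eq:typ}. On $\Tc$, so is $b_K$, since it differs from $a_K$ only on $U_K\setminus U_S$, a set of size $O((\eps+\delta)n)$.
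\end{itemize}

\section{Low-$\ell$ Converse Analysis for Both Designs}\label{app:lowconv}

Suppose that $n\le(1-\eta)\frac{k\log p}{\nu\Gamma}$, so that $\Gamma\Delta\le(1-\eta+o(1))\log p$. By \eqref{eq:tangent} and strict convexity, we can fix $s$ slightly above $s_*$, and then a small $\eps>0$, such that
\begin{equation}\label{eq:choice}
\psi'(s)>\tau+3\eps,\qquad \kappa(s)+s\eps\le(1+\eta)\Gamma,\qquad \eps\le\eta\theta\Gamma.
\end{equation}

{\bf Finding a defective item.} Fix $J\subseteq S$ of size $\lceil k/\log p\rceil$, and let $K=S\setminus J$. Condition on the noise and the columns of $K$, with $K$ typical. Then $a_K$ is $o(1)$-regular and the columns of $J$ are independent. By Lemma \ref{lem:tilt} at $1-s_*$, together with \eqref{eq:tangent} and \eqref{eq:choice}, each $j\in J$ satisfies
\begin{equation}\label{eq:proxy}
\lambda a_K(X_j)\ge-(\tau+\eps)\Delta
\end{equation}
with probability at least $e^{-\Delta[(1+\eta)\theta\Gamma+o(1)]}\ge p^{-\theta(1-\eta^2)-o(1)}$. Since $|J|=p^{\theta-o(1)}$, w.h.p.\ some $j\in J$ satisfies \eqref{eq:proxy}.

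We next replace $a_K$ by $a_{S\setminus\{j\}}$. For any fixed $j\in J$, these differ only on $W_j=U_K\setminus U_{S\setminus\{j\}}$, and there by $1$. Condition on the noise and the columns of $S\setminus\{j\}$, with $K$ and $S\setminus\{j\}$ typical. Then $|W_j|=o(n)$, so \eqref{eq:mgf} with $w=\one_{W_j}$ gives $\EE e^{t|X_j\cap W_j|}=e^{o(\Delta)}$ for each fixed $t$. As $\Delta=\Omega(\log p)$, a large enough constant $t$ yields
\[
\PP\big(\lambda|X_j\cap W_j|>\eps\Delta\big)\le e^{-t\eps\Delta/\lambda+o(\Delta)}\le1/p.
\]
By a union bound over $j\in J$ and Lemma \ref{lem:typ}, w.h.p.\ $\lambda|X_j\cap W_j|\le\eps\Delta$ for all $j\in J$. Hence, w.h.p.\ some defective $j$ satisfies
\begin{equation}\label{eq:baddef}
\lambda a_{S\setminus\{j\}}(X_j)\ge-(\tau+2\eps)\Delta.
\end{equation}

{\bf Finding a non-defective item.} Condition on the noise and the defective columns, such that $\Tc$ holds and some $j$ satisfies \eqref{eq:baddef}. Fix this $j$. Then $b_{S\setminus\{j\}}$ is $o(1)$-regular. By Lemma \ref{lem:tilt} at $s$ and \eqref{eq:choice}, each of the $p-k$ non-defectives $j'$ independently satisfies
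\begin{equation}\label{eq:badnon}
\lambda b_{S\setminus\{j\}}(X_{j'})>(\tau+2\eps)\Delta
\end{equation}
with probability at least $p^{-(1-\eta^2)-o(1)}$. So w.h.p.\ one of them does. By \eqref{eq:swap}, \eqref{eq:baddef} and \eqref{eq:badnon}, exchanging $j$ for $j'$ strictly increases the likelihood. Thus ML decoding has $\pe\to1$, and so does every decoder. \qed

\section{Low-$\ell$ Achievability Analysis for Both Designs}\label{app:lowach}

Suppose that $n\ge(1+\eta)n^*$, so that $\Gamma\Delta\ge(1+\eta-o(1))\log p$. For non-empty $J\subseteq S$, with $K=S\setminus J$ and $\ell=|J|$, let $\Ec_J$ be the event that $L(K\cup J')\ge L(S)$ for some set $J'$ of $\ell$ non-defectives. By Lemma \ref{lem:typ}, Theorem \ref{thm:ach} follows once we show that $\sum_J\PP(\Ec_J\cap\Tc)\to0$.

Here we treat $\ell\le\eps k$, where $\eps>0$ is a small constant chosen below, and $p$ is large enough that $\delta\le\eps$. Let $s=s_*$ and $r=(1-s)/s\in(0,1]$.

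Condition on the noise and the defective columns, such that $\Tc$ holds. Apply a union bound over $J'$, then Markov's inequality to \eqref{eq:swap}, and then \eqref{eq:mgfreg} with $w=b_K$. The conditional probability of $\Ec_J$ is at most
\[
p^\ell\,e^{s\lambda a_K(X_J)}\,e^{\ell\Delta[\psi(s)+O(\eps)]}.
\]
A probability is at most its own $r$-th power, so we may raise this bound to the power $r$. Note that $rs=1-s$. Averaging, and using \eqref{eq:mgfreg} with $w=a_K$ conditionally on the noise and the columns of $K$, we get
\begin{align*}
\PP(\Ec_J\cap\Tc)&\le p^{r\ell}e^{r\ell\Delta[\psi(s)+O(\eps)]}\;\EE\Big[\one\{K\text{ typical}\}\,e^{(1-s)\lambda a_K(X_J)}\Big]\\
&\le\Big(p^re^{\Delta[r\psi(s)+\psi(1-s)+O(\eps)]}\Big)^\ell.
\end{align*}
By the symmetry of $\psi$ and the definition of $s_*$,
\[
r\psi(s)+\psi(1-s)=\frac{\psi(s)}{s}=-(r+\theta)\Gamma.
\]
The constant in $O(\eps)$ depends only on $(\rho,\nu,\theta)$. We can therefore fix $\eps$ so that, for large $p$, the quantity in parentheses is at most $p^{r-(r+\theta)(1+\eta/2)}$. There are at most $k^\ell$ sets $J$ of size $\ell$, and $k=O(p^\theta)$. Hence
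\[
\sum_{1\le|J|\le\eps k}\PP(\Ec_J\cap\Tc)\le\sum_{\ell\ge1}\Big(O\big(p^{-(r+\theta)\eta/2}\big)\Big)^\ell\to0.
\]

\section{High-$\ell$ Achievability Analysis for Both Designs}\label{app:highach}

We continue with the sets $J$ of size $\ell=\alpha k$, where $\eps<\alpha\le1$. Put $x=e^{-\alpha\nu}$, and again condition on the noise and the defective columns, such that $\Tc$ holds. Let $N=|U_K|$. Let $B$ be the number of flipped tests in $U_K$, and let $\Pc$ be the set of positive tests in $U_K$, with $V=|\Pc|$. The set $\Pc$ consists of the flipped tests in $U_S$ and the unflipped tests in $U_K\setminus U_S$. So \eqref{eq:typ} gives, uniformly in $J$,
\begin{equation}\label{eq:NBV}
N=\Big(\frac qx+o(1)\Big)n,\qquad B=(\rho+o(1))N,\qquad V=(x\star\rho+o(1))N.
\end{equation}

{\bf Counting Hamming balls.} The sets $S$ and $K\cup J'$ predict the same outcomes outside $U_K$, and $S$ mispredicts $B$ outcomes inside it. Therefore $L(K\cup J')\ge L(S)$ if and only if $X_{J'}\cap U_K$ is within Hamming distance $B$ of $\Pc$.

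The law of $X_{J'}\cap U_K$ is invariant under permutations of $U_K$. So the probability of this event is unchanged if $\Pc$ is replaced by any of the $\binom NV$ subsets of $U_K$ of the same size. Any one set is within distance $B$ of at most $\sum_{b\le B}\binom Nb$ of these subsets. By \eqref{eq:binom} and \eqref{eq:NBV}, the probability is thus at most
\begin{equation}\label{eq:ball}
\frac{\sum_{b\le B}\binom Nb}{\binom NV}\le e^{-nqG(\alpha\nu)+o(n)},
\end{equation}
where $G(t)=e^t\phi(e^{-t})$ and $\phi(y)=H_2(y\star\rho)-H_2(\rho)$.

{\bf The worst case is $\alpha=1$.} We claim that $qG(\alpha\nu)\ge\alpha I$. (The corresponding fact for mutual information is classical; see \cite{MM80} and its use in \cite{CS24}.) With $y=e^{-t}$, differentiation gives
\[
G'(t)=\frac{\phi(y)-y\phi'(y)}{y}=\frac{D(1-\rho\,\|\,y\star\rho)}{y}.
\]
The last numerator is convex in $y$ and vanishes at $y=0$, so the ratio is non-decreasing in $y$. Hence $G$ is concave on $[0,\infty)$. As $G(0)=0$ and $qG(\nu)=I$, the claim follows.

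{\bf Wrapping up.} For each $\ell$, the number of pairs $(J,J')$ is at most $2^k(ep/\ell)^\ell\le(2e)^k(p/k)^\ell$. Using \eqref{eq:ball}, $k=o(n)$, and $nI\ge(1+\eta)k\log\frac pk$, we obtain
\[
\sum_{|J|>\eps k}\PP(\Ec_J\cap\Tc)\le\sum_{\eps k<\ell\le k}\exp\Big(-\frac\ell k\Big(nI-k\log\frac pk\Big)+o(n)\Big)\le\exp\Big(-\frac{\eps\eta}{1+\eta}\,nI+o(n)\Big)\to0.
\]
With Appendix \ref{app:lowach}, this proves Theorem \ref{thm:ach}. \qed

\section{High-$\ell$ Converse Analysis for Both Designs}\label{app:highconv}

Suppose that $nI\le(1-\eta)k\log\frac pk$, and let $S$ be uniform again. Let $\Gc$ be the event that the number of flipped tests is within $\delta n$ of $\rho n$, and the number of positive tests is within $3\delta n$ of $(q\star\rho)n$. This holds whenever $\emptyset$ and $S$ are typical, so $\PP(\Gc)\to1$.

Fix all of the columns. By \eqref{eq:binom}, at most $e^{nH_2(q\star\rho)+o(n)}$ outcome vectors are compatible with $\Gc$, and the decoder maps each of them to a single set. A pair consisting of a defective set and an outcome vector that satisfies $\Gc$ has probability $\binom pk^{-1}e^{-nH_2(\rho)+o(n)}$. Summing over the outcome vectors and averaging over the columns gives
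\[
\PP(\{\Shat=S\}\cap\Gc)\le\binom pk^{-1}e^{nI+o(n)}\le\exp\Big(-\frac{\eta}{1-\eta}\,nI+o(n)\Big)\to0.
\]
With Appendix \ref{app:lowconv}, this proves Theorem \ref{thm:conv}. \qed

\section{Proof of Proposition \ref{prop:equiv} (Equivalence of the Thresholds)}\label{app:equiv}

The point is that $f_1$ and the objective in $f_2$ are the same relative entropy in different coordinates. Let $h(u,\mu)=u\log\frac u\mu-u+\mu$, which is non-negative and vanishes at $u=\mu$. For the Bernoulli design and $u,v\ge0$, define
\[
(u_s,v_s)=q\big(\rho e^{\lambda s},(1-\rho)e^{-\lambda s}\big),\qquad R_s(u,v)=h(u,u_s)+h(v,v_s).
\]
For the near-constant weight design, multiply $(u_s,v_s)$ by $e^{-\psi(s)}$, restrict to $u+v\le1$, and add the term $h(1-u-v,1-u_s-v_s)$ to $R_s$. In that case $1-u_s-v_s=(1-q)e^{-\psi(s)}$. For both designs, expanding the logarithms gives $\lambda(u_s-v_s)=\psi'(s)$ and
\begin{equation}\label{eq:gibbs}
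R_0(u,v)=\kappa(s)+s\big[\lambda(u-v)-\psi'(s)\big]+R_s(u,v).
\end{equation}

Direct substitution shows that
\[
qf_1=R_0\big(qC\zeta,\,qC(1-\zeta)\big),\qquad qf_2=\min\{R_0(u,v):u-v=qA\}.
\]
In the second identity, take $(u,v)=q(\rho d,\,\rho d-A)$ for the Bernoulli design, and $(u,v)=\frac q2(d+A,\,d-A)$ for the near-constant weight design. The constraints on $d$ say exactly that $(u,v)$ lies in the domain of $R_0$. In the first identity, $u-v=-qA$, and the point $(u,v)$ ranges over the interior of that domain as $(C,\zeta)$ varies.

Now use \eqref{eq:gibbs} at $s=1-s_*$ for $f_1$, and at $s=s_*$ for $f_2$. By \eqref{eq:tangent} and $R_s\ge0$,
\[
qf_1\ge\theta\Gamma+(1-s_*)(\tau-\lambda qA),\qquad qf_2\ge\Gamma-s_*(\tau-\lambda qA).
\]
Whatever the sign of $\tau-\lambda qA$, it follows that $q\max\{f_1/\theta,f_2\}\ge\Gamma$.

For equality, choose $(C,\zeta)$ corresponding to the interior point $(u_{1-s_*},v_{1-s_*})$. Then $\lambda qA=\tau$ and $qf_1=\theta\Gamma$. The point $(u_{s_*},v_{s_*})$ is now feasible in the minimum defining $f_2$, so $qf_2\le\kappa(s_*)=\Gamma$. Thus $qM=\Gamma$. \qed

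\end{document}
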